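\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title{An elementary classification of $(n-1)$-connected $(n+4)$-dimensional
polyhedra without 2-torsion in homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Abstract}\quad
We give a short proof of the Pan--Zhu classification of indecomposable
$(n-1)$-connected polyhedra of dimension at most $n+4$, $n\geq5$, whose homology
has no 2-torsion. Apart from elementary wedge summands, such a polyhedron is
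described by one integer matrix, and this matrix is reduced by Gaussian
elimination modulo 8 and modulo 3. No earlier classification is used, and the
torsion free case of Baues and Drozd is obtained at the same time. The proof
also supplies seven families that are missing from the list in the arXiv
version of Pan and Zhu's paper.

\medskip
\noindent\textbf{Keywords}\quad
Stable homotopy type; indecomposable polyhedron; Gaussian elimination
\par}

\section{Introduction}

Write $\mathbf{A}_n^k$, $n\geq k+1$, for the homotopy category of finite
$(n-1)$-connected CW-complexes of dimension at most $n+k$. Each of its objects
is a finite wedge of indecomposable ones, and one asks for a list of these.
Chang \cite{Ch} gave the list for $k=2$, and Baues and Hennes \cite{BH} for
$k=3$. From $k=4$ on the problem is wild (see \cite{D2}), so some restriction on
homology is needed.

Baues and Drozd \cite{BD} settled the case $k=4$ with torsion free homology, and
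Drozd \cite{D1} gave a shorter treatment by bimodule categories. After
localization at an odd prime the answer follows from work of Henn \cite{He};
see also Drozd and Kolesnyk \cite[Section 3]{DK}. Pan and Zhu \cite{PZ} treated
the full subcategory $\F^4_{n(2)}\subset\mathbf{A}_n^4$ in which only 2-torsion
is forbidden, and later studied congruence classes for $k=5$ \cite{ZP}. The proof
in \cite{PZ} starts from the lists of Chang and of Baues and Drozd and passes to
a bimodule category. It then solves two matrix problems with restricted
transformations and combines the solutions through the surjectivity of
$SL_N(\Z)\to SL_N(\Z/24)$. The removal of decomposable and repeated matrices is
left as a check.

The proof below needs none of these results. We absorb the attaching maps $\eta$
and $\eta^2$ into two-cell complexes, at the top of the polyhedron as well as at
the bottom. What remains is a single matrix of multiples of $\nu$, whose rows and
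columns are labelled by terms of the sequence
\[
0,\ \eta^2,\ \eta,\ \ldots,\ 27,\ 9,\ 3 .
\]
In the stable stems each term is a multiple of every later term, and this is
just what Gaussian elimination requires. Elimination never rescales a row or a
column, so the multipliers $9c$ and $16c$ let us work at one prime without
disturbing the other. Indecomposability and distinctness then follow from one
congruence between degrees and from the operation $\cP^1$.

Several ingredients come from earlier work. The separation into 2-primary and
3-primary matrices is used in \cite[Section 2]{D1} and in \cite{PZ}. Linear
orderings of this kind occur at the prime 2 in \cite[Section 2]{D1} and at odd
primes in \cite[Section 3]{DK}. Homology decomposition followed by row operations
is a familiar way of splitting suspended manifolds; see for example \cite{LZ}.

The list printed in \cite[Theorems 2.4 and 6.3]{PZ} is incomplete. For instance,
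no member of it has the homology of the indecomposable polyhedron
$M(\Z/3,n)\cup_{\nu}e^{n+4}$. We prove the theorem with the completed list. All
references to \cite{PZ} are to the arXiv version.

Section 2 fixes notation and states the main theorem. Section 3 contains the
elimination lemma and the homotopy groups we need. Section 4 reduces a polyhedron
to a matrix. Section 5 puts the matrix in normal form and shows that the
resulting polyhedra are indecomposable and distinct. Section 6 compares the
result with the earlier lists.

\section{Preliminaries}

Let $n\geq5$. For $X,Y\in\mathbf{A}_n^4$ we have $\dim X\leq 2n-1$, so by the
Freudenthal theorem every stable map $X\to Y$ comes from an actual map. By the
Whitehead theorem, stably equivalent objects of $\mathbf{A}_n^4$ are therefore
homotopy equivalent. Freudenthal's theorem, applied to attaching maps, also shows
that every finite spectrum with cells in dimensions $n,\ldots,n+4$ comes from an
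object of $\mathbf{A}_n^4$. Hence we may work stably and \emph{lower all
dimensions by $n$}.

Thus $\F$ will denote the category of finite spectra with cells in dimensions
$0,\ldots,4$ and no 2-torsion in homology. Homology is reduced, and integral
unless coefficients are shown. For $X\in\F$ the group $H_4(X)$ is free. We write
$\pi_j=\pi_j(S^0)$, $M(G,j)$ for a Moore spectrum, and $M^j_t=M(\Z/t,j)$. The
letter $t$ always denotes a power of an odd prime. We quote two standard facts.

\begin{itemize}
\item[(F1)] (\cite[Chapters V and XIV]{To}, \cite[Section 4.L]{Ha}.) The groups
$\pi_1,\pi_2,\pi_3$ are cyclic of orders $2,2,24$, generated by
$\eta,\eta^2,\nu$. One has $\eta^3=12\nu$ and
$\langle\eta,2,\eta\rangle=\{6\nu,18\nu\}$. The mod 3 Steenrod operation $\cP^1$
is nonzero in the cone of $\nu$.

\item[(F2)] (Homology decomposition, \cite[Theorem 4H.3]{Ha}.) If $X$ has homology
groups $H_0,\ldots,H_4$ and no others, there are
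$X_0\subset\cdots\subset X_4\simeq X$ such that $X_0=M(H_0,0)$ and $X_j$ is the
cone of a map $k_j:M(H_j,j-1)\to X_{j-1}$ which is zero in homology.
\end{itemize}
By (F2), a wedge summand of an object of $\F$ is again in $\F$.

\begin{definition}
A \emph{label} is a term of the ordered sequence
\[
0\prec\eta^2\prec\eta\prec\cdots\prec27\prec9\prec3
\]
of elements of $\pi_*$. The labels $0,\eta^2,\eta$ are \emph{free}, and the
powers of 3 are \emph{torsion} labels. A nonzero label $\theta\in\pi_d$ defines
cofibre sequences
\[
S^d\xrightarrow{\ \theta\ }S^0\xrightarrow{\ i\ }B(\theta),\qquad
A(\theta)\xrightarrow{\ q\ }S^3\xrightarrow{\ \theta\ }T(\theta)=S^{3-d}.
\]
So $B(\theta)=S^0\cup_\theta e^{d+1}$, $A(\theta)=S^{2-d}\cup_\theta e^3$, and $q$
is the pinch map. We put $B(0)=S^0$, $A(0)=S^3$ and $T(0)=*$, with $i$ and $q$ the
identity maps.
\end{definition}

If $\theta\preceq\theta'$, then $\theta$ is a multiple of $\theta'$ in the ring
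$\pi_*$; note that $\eta=3^s\eta$.

\begin{definition}
A \emph{labelled matrix} is an integer matrix $V$, possibly without rows or
without columns, with a label $\theta_a$ on each row and a label $\kappa_b$ on
each column. We denote by $C(V)$ the cone of
\[
f_V:\ \bigvee_bA(\kappa_b)\xrightarrow{\ \vee q\ }\bigvee_bS^3
\xrightarrow{\ V\nu\ }\bigvee_aS^0\xrightarrow{\ \vee i\ }\bigvee_aB(\theta_a).
\]
A \emph{line} is a row or a column. It is called free or torsion according to its
label.
\end{definition}

The map $f_V$ is zero on cellular chains. Hence
\begin{equation}\label{hom}
H_*(C(V))=\bigoplus_aH_*(B(\theta_a))\oplus\bigoplus_bH_*(\Sigma A(\kappa_b)),
\end{equation}
and $C(V)\in\F$. Direct sums of matrices give wedges. For two labels put
\[
m(\theta,\kappa)=
\begin{cases}
24&\text{if }\theta=\kappa=0,\\
6&\text{if }\theta=\kappa=\eta,\\
12&\text{for the other seven pairs of free labels},\\
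3&\text{if $\theta$ or $\kappa$ is a torsion label}.
\end{cases}
\]

\begin{theorem}[\textbf{Main theorem}]\label{main}
For $n\geq5$, the indecomposable (stable) homotopy types in $\F^4_{n(2)}$ are the
$n$-fold suspensions of the following complexes, and no two of these are
equivalent.
\begin{itemize}
\item[\textup{(I)}] The spheres $S^j$ $(0\leq j\leq4)$; the Moore spectra $M_t^j$
$(0\leq j\leq3$, $t$ a power of an odd prime$)$; and $B(\eta)$, $\Sigma B(\eta)$,
$\Sigma^2B(\eta)$, $B(\eta^2)$, $\Sigma B(\eta^2)$.

\item[\textup{(II)}] The cones $X(\theta,v,\kappa)$ of
$v\,i\nu q:A(\kappa)\to B(\theta)$, where $\theta,\kappa$ are any labels and
$1\leq v\leq m(\theta,\kappa)/2$.

\item[\textup{(III)}] The complexes $X(\theta,v,\kappa)^r$, $X(\theta,v,\kappa)_s$
and $X(\theta,v,\kappa)^r_s$ given respectively by the labelled matrices
\[
\begin{array}{c|cc}&\kappa&3^r\\ \hline \theta&v&1\end{array}\ ,\qquad
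\begin{array}{c|c}&\kappa\\ \hline \theta&v\\ 3^s&1\end{array}\ ,\qquad
\begin{array}{c|cc}&\kappa&3^r\\ \hline \theta&v&1\\ 3^s&1&0\end{array}\ ,
\]
where $\theta,\kappa$ are free, $r,s\geq1$, $1\leq v\leq m(\theta,\kappa)/2$ and
$3\mid v$.
\end{itemize}
\end{theorem}

\section{Techniques}

Call a matrix \emph{monomial} if each line has at most one nonzero entry.

\begin{lemma}[Elimination]\label{elim}
Let $p$ be a prime. Every matrix over $\Z/p^e$ can be made monomial by operations
of two kinds: adding a multiple of a line to a later parallel line, and adding a
multiple of $p$ times a line to any other parallel line.
\end{lemma}

\begin{proof}
Suppose the matrix is not zero. Reading row by row, let $x$ be the first nonzero
entry of least $p$-adic valuation. Every entry is a multiple of $x$. The entries
above $x$ in its column, and those to the left of $x$ in its row, are multiples
of $px$. So the permitted operations clear the rest of the column of $x$, and
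then the rest of its row. Delete these two lines and use induction.
\end{proof}

\begin{corollary}\label{eta}
Let $\tau$ be a map from a finite wedge of spheres $S^j$ to a finite wedge of
spheres $S^{j-1}$ and $S^{j-2}$. Up to self-equivalences of its source and
target, $\tau$ is a wedge of maps $\eta:S^j\to S^{j-1}$, $\eta^2:S^j\to S^{j-2}$,
$S^j\to*$, $*\to S^{j-1}$ and $*\to S^{j-2}$.
\end{corollary}

\begin{proof}
The map is a matrix over $\Z/2$. List the rows $S^{j-1}$ first. Adding a line to
a later one is then realized by a self-equivalence, whose off-diagonal component
is an identity map or $\eta:S^{j-1}\to S^{j-2}$. Apply Lemma \ref{elim} with
$p^e=2$.
\end{proof}

\begin{lemma}\label{push}
Let $A\xrightarrow{q}Q\xrightarrow{\tau}T$ be a cofibre sequence and $g:Q\to B$ a
map. Then $(g,\tau):Q\to B\vee T$ and $gq:A\to B$ have equivalent cones.
\end{lemma}

\begin{proof}
The cone of $(g,-\tau)$ is the homotopy pushout of $B\leftarrow Q\to T$. As
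$T\simeq Q\cup_qCA$, this pushout is $B\cup_{gq}CA$. The sign is removed by the
self-equivalence $-1$ of $T$.
\end{proof}

Let $\Gamma_j(Y)$ be the kernel of the Hurewicz map $\pi_j(Y)\to H_j(Y)$.

\begin{lemma}\label{gamma}
For the complexes of type \textup{(I)} and dimension at most 3, the nonzero groups
$\Gamma_j$ with $j\leq3$, and their generators, are as follows.
\[
\begin{array}{c|cccccc}
&S^0&S^1&S^2&B(\eta)&B(\eta^2)&B(3^s)\\ \hline
\Gamma_1&\Z/2\cdot\eta&&&&\Z/2\cdot i\eta&\\
\Gamma_2&\Z/2\cdot\eta^2&\Z/2\cdot\eta&&&&\\
\Gamma_3&\Z/24\cdot\nu&\Z/2\cdot\eta^2&\Z/2\cdot\eta&
\Z/12\cdot i\nu&\Z/12\cdot i\nu&\Z/3\cdot i\nu
\end{array}
\]
\end{lemma}

\begin{proof}
For spheres this is (F1). Let $Y=S^0\cup_\theta e^{d+1}$, where $\theta$ is $t$,
$\eta$ or $\eta^2$. There is an exact sequence
\[
0\to\pi_j/\theta\pi_{j-d}\to\pi_j(Y)\to\ker(\theta:\pi_{j-d-1}\to\pi_{j-1})\to0 .
\]
For $j\leq3$ the last group vanishes unless $j=d+1$, and in that case it embeds in
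$H_j(Y)$. So $\Gamma_0(Y)=0$ and $\Gamma_j(Y)=\pi_j/\theta\pi_{j-d}$ for
$1\leq j\leq3$. Now use (F1) and $\Gamma_j(\Sigma Y)=\Gamma_{j-1}(Y)$.
\end{proof}

\begin{lemma}\label{order}
The map $i\nu q:A(\kappa)\to B(\theta)$ is killed by $m(\theta,\kappa)$. If both
labels are free, its order is exactly $m(\theta,\kappa)$.
\end{lemma}

\begin{proof}
If a label is torsion, the map is killed by 24 and by a power of 3, hence by 3.
Let both labels be free. By exactness, the order of $i\nu q$ is the order of
$i\nu$ modulo the subgroup $J=[T(\kappa),B(\theta)]\circ\kappa$ of
$\pi_3(B(\theta))$. If $\kappa=0$, then $J=0$. If $\theta=0$ and $\kappa\neq0$,
then $J=\{0,12\nu\}$.

Suppose that neither label is zero, so that $i\nu$ has order 12. We have
$\pi_1(B(\theta))\eta^2\subset\{0,i\eta^3\}=0$ and $\pi_2(B(\eta^2))=0$. Thus $J=0$
unless $\theta=\kappa=\eta$. Finally, $\pi_2(B(\eta))$ is generated by a class
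$\xi$ of degree 2 on the top cell, and
$\xi\eta\in i\langle\eta,2,\eta\rangle=\{6\,i\nu\}$. So in this case
$J=\{0,6\,i\nu\}$.
\end{proof}

\section{The reduction to a labelled matrix}

\begin{proposition}\label{reduce}
Every $X\in\F$ is a wedge of complexes of type \textup{(I)} and a complex $C(V)$.
\end{proposition}

\begin{proof}
Take a homology decomposition as in (F2). The source of $k_j$ is a wedge of
spheres $S^{j-1}$ and Moore spectra $M_t^{j-1}$. On a sphere, $k_j$ is an element
of $\Gamma_{j-1}(X_{j-1})$.

Suppose that $j\leq3$ and that $X_{j-1}$ is a wedge of complexes covered by Lemma
\ref{gamma}. The restriction of $k_j$ to the bottom cell of $M_t^{j-1}$ lies in
$\Gamma_{j-1}(X_{j-1})$, so it is killed by 2. It is also killed by $t$, hence is
zero. Therefore
\begin{equation}\label{moore}
k_j|M_t^{j-1}=\gamma\circ\text{pinch}\qquad\text{for some }
\gamma\in\pi_j(X_{j-1})=\Gamma_j(X_{j-1}).
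\end{equation}
Here we used $H_j(X_{j-1})=0$. The pinch map is killed by $t$, and $2\gamma=0$ if
$j\leq2$. So the map \eqref{moore} is zero for $j\leq2$.

\smallskip
\emph{Step 1: the lower cells.} Since $\Gamma_0=0$, we get $k_1=0$, and $X_1$ is a
wedge of spheres and Moore spectra. The only nonzero components of $k_2$ are maps
$\eta:S^1\to S^0$. By Corollary \ref{eta}, $X_2$ is a wedge of spheres, Moore
spectra and copies of $B(\eta)$.

Write the source of $k_3$ as $\bigvee S^2\vee N$, where $N$ is a wedge of spectra
$M_t^2$. Let $Y$ be the cone of $k_3|\bigvee S^2$. By Lemma \ref{gamma}, the only
nonzero components of this map are $\eta:S^2\to S^1$ and $\eta^2:S^2\to S^0$. By
Corollary \ref{eta}, $Y$ is a wedge of complexes of type (I) and dimension at
most 3.

\smallskip
\emph{Step 2: the remaining cells.} There is a cofibre sequence
$Y\to X_3\to\Sigma N$. The composite of $k_4:\bigvee S^3\to X_3$ with the second
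map is zero in homology. It is therefore null, because $\Sigma N$ is 2-connected.
So $k_4$ lifts to $Y$. The lift is zero in homology, since $H_3(Y)\to H_3(X_3)$ is
injective. Thus $X$ is the cone of a map
\[
Q=\bigvee S^3\vee N\longrightarrow Y .
\]
On each $S^3$ this map is an element of $\Gamma_3(Y)$. On each $M_t^2$ it is, by
\eqref{moore}, the pinch map followed by such an element.

\smallskip
\emph{Step 3: the matrix.} The summands of $Y$ with $\Gamma_3=0$ split off from
$X$. Since $24\,\Gamma_3(Y)=0$, each summand $M_t^2$ of $N$ with $3\nmid t$ splits
off as $M_t^3$. After removing these we have $Y=B\vee T$, where $B$ is a wedge of
complexes $B(\theta)$ and $T$ is a wedge of spheres $S^1$ and $S^2$. Write the
attaching map as $(g,\tau)$.

The map $\tau$ vanishes on $N$, because $2\,\Gamma_3(T)=0$. Apply Corollary
\ref{eta} to $\tau|\bigvee S^3$, and split off the spheres of $T$ that are not
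hit. Now $\tau$ is a wedge of maps $\kappa:S^3\to T(\kappa)$ with $\kappa$ free and
of maps $A(3^r)=M^2_{3^r}\to*$. So its fibre $A$ is a wedge of complexes
$A(\kappa)$. Each group $\Gamma_3(B(\theta))$ is generated by $i\nu$. Hence the
composite $A\to Q\xrightarrow{g}B$ is $f_V$ for some $V$, and Lemma \ref{push}
completes the proof.
\end{proof}

\section{Computation of the indecomposable homotopy types}

\subsection{The normal form}

\begin{lemma}\label{moves}
The following operations do not change the homotopy type of $C(V)$:
\begin{itemize}
\item[\textup{(a)}] changing the $(a,b)$-entry by a multiple of
$m(\theta_a,\kappa_b)$;
\item[\textup{(b)}] changing the sign of a line, or permuting lines together with
their labels;
\item[\textup{(c)}] adding $c$ times a line with label $\theta$ to another
parallel line with label $\theta'$, provided that $\theta\preceq\theta'$, or that
$\theta$ is free and $c$ is even.
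\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{order}, and (b) is clear. In both cases of (c),
$c\theta$ is a multiple of $\theta'$. Write $i',q'$ for the maps belonging to
$\theta'$. Then $c\,i'\theta=0$ and $c\,\theta q'=0$. So there are maps
\[
\varphi:B(\theta)\to B(\theta'),\quad\varphi i=c\,i',\qquad\qquad
\psi:A(\theta')\to A(\theta),\quad q\psi=c\,q'.
\]
Regard $\varphi$ as an off-diagonal endomorphism of the target of $f_V$. Then
$1+\varphi$ is invertible, and composing with it performs the row operation. In
the same way $1+\psi$ performs the column operation.
\end{proof}

\begin{proposition}\label{normal}
Every $C(V)$ is a wedge of complexes listed in Theorem \ref{main}.
\end{proposition}

\begin{proof}
Only $V$ modulo 24 matters, so we regard $V$ as the pair of its reductions $V_2$
modulo 8 and $V_3$ modulo 3. By (a) we may assume that $V_2$ vanishes on all
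torsion lines. Arrange the rows, and the columns, in the order of their labels.

In operation (c), the multiplier $9c$ acts as $c$ on $V_2$ and does not change
$V_3$. It has the same parity as $c$. So Lemma \ref{elim}, applied to the
submatrix formed by the free lines, makes $V_2$ monomial. The multiplier $16c$
acts as $c$ on $V_3$ and does not change $V_2$. So Lemma \ref{elim} makes $V_3$
monomial as well.

Since $16c$ is even, any multiple of a free line of $V_3$ can be added to any
other parallel free line of $V_3$. The steps
\[
(x,y)\mapsto(x+y,y)\mapsto(x+y,-x)\mapsto(y,-x)
\]
therefore interchange two free lines of $V_3$ up to sign, without changing $V_2$
or the labels. By (b), renumber the free lines so that the free submatrix of
$V_2$ is diagonal. Then use these interchanges to make the free submatrix of $V_3$
diagonal too.

Now the free submatrix of $V$ is diagonal, and every torsion line has at most one
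nonzero entry. A free line meets at most one torsion line in a nonzero entry. If
it does meet one, all its other entries are divisible by 3. Hence $V$ is a direct
sum of zero lines, $1\times1$ matrices, and matrices of the three shapes in (III),
with $3\mid v$ and with units modulo 3 in place of the entries 1.

If the corner entry $v$ of a summand is divisible by $m(\theta,\kappa)$, replace
it by 0. The summand then splits into zero lines and $1\times1$ matrices that are
nonzero modulo 3. In each remaining summand, (a) and changes of sign bring $v$
into the range $1\leq v\leq m(\theta,\kappa)/2$ and make the other nonzero entries
equal to 1. These summands have type (II) or (III). A zero row gives $B(\theta)$
and a zero column gives $\Sigma A(\kappa)$, and both have type (I).
\end{proof}

\subsection{Two invariants}

Let $\cP:H_4(X;\Z/3)\to H_0(X;\Z/3)$ be the dual of $\cP^1$.

\begin{lemma}\label{P}
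For $X=C(V)$, the source and target of $\cP$ have bases indexed by the columns
and the rows of $V$. In these bases $\cP$ has matrix $\pm V$ modulo 3.
\end{lemma}

\begin{proof}
For the cone of $V\nu:\bigvee S^3\to\bigvee S^0$ this follows from (F1) and
naturality. The cone of $V\nu\circ(\vee q)$ maps both to that cone and to $C(V)$.
Both maps are isomorphisms on mod 3 homology in degrees 0 and 4.
\end{proof}

\begin{lemma}\label{degree}
Let $\theta,\kappa$ be free, $m=m(\theta,\kappa)$, and $R=\Z$ or $\Z_{(2)}$. Let
$h:X(\theta,v,\kappa)\to X(\theta,v',\kappa)$ be a map, taken in the 2-local
category if $R=\Z_{(2)}$. Let $d_0,d_4\in R$ be its degrees on $H_0$ and $H_4$.
\begin{itemize}
\item[\textup{(1)}] We have $d_0v-d_4v'\in mR$.
\item[\textup{(2)}] If $v=v'$ and $d_0,d_4$ are even, then $h$ is nilpotent on
mod 2 homology.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B=B(\theta)$, $T=T(\kappa)$ and $Y=B\vee T$. By Lemma \ref{push} the two
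complexes are obtained from $Y$ by attaching a 4-cell along
$\alpha=(v\,i\nu,\kappa)$ and $\alpha'=(v'i\nu,\kappa)$. Since $[Y,S^4]=0$, the map
$h$ restricts to a map $g:Y\to Y$. Completing to a map of cofibre sequences gives
$g\alpha=d_4\alpha'$. Write $g_{BT}:T\to B$, and so on, for the components of $g$.
As $g_{BB}\,i=d_0i$ and $\pi_0(T)=0$, the two components of this equation are
\[
d_0v\,i\nu+g_{BT}\,\kappa=d_4v'\,i\nu,\qquad g_{TT}\,\kappa=d_4\kappa .
\]
Composing the first with $q$ gives $(d_0v-d_4v')\,i\nu q=0$. So (1) follows from
Lemma \ref{order}.

For (2), if $\kappa\neq0$ the second equation shows that $g_{TT}$ has even degree.
If $\theta\neq0$, the degree $d'$ of $g_{BB}$ on the top cell of $B$ satisfies
$d'\theta=d_0\theta$, so it is even too. Finally, $g_{BT}$ is zero in mod 2
homology: the only case to consider is a map $S^2\to B(\eta)$, and this has even
degree on the top cell. So in the basis of cells, $h_*$ is triangular modulo 2
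with zero diagonal.
\end{proof}

A complex of type (III) is joined to $X(\theta,v,\kappa)$ by the maps that delete
its torsion lines; for example
\begin{equation}\label{zig}
X(\theta,v,\kappa)\longleftarrow X(\theta,v,\kappa)_s\longrightarrow
X(\theta,v,\kappa)_s^r .
\end{equation}
These maps are 2-local equivalences, and they induce isomorphisms on integral
homology modulo torsion. So Lemma \ref{degree} applies to type (III) with
$R=\Z_{(2)}$.

\subsection{Indecomposability and distinctness}

\begin{proposition}\label{indec}
Every complex $X$ listed in Theorem \ref{main} is indecomposable.
\end{proposition}

\begin{proof}
\emph{Type} (I). Spheres and the $M^j_t$ have indecomposable homology. If
$B(\eta)$ or $B(\eta^2)$ split, even 2-locally, it would be a wedge of two spheres.
This is impossible because $i\theta=0$ in $B(\theta)$.

For the other types let $X\simeq U\vee U'$. We show that one summand is acyclic.

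\smallskip
\emph{Type} (II), \emph{both labels free.} Apply Lemma \ref{degree} to the
idempotent of $X$ with image $U$. Its degrees $d_0,d_4$ lie in $\{0,1\}$. Since
$m\nmid v$, part (1) gives $d_0=d_4$. Exchanging $U$ and $U'$ if necessary, we may
assume that both degrees are 0. By part (2), $H_*(U;\Z/2)=0$. As $H_*(X)$ is free,
$U$ is acyclic.

\smallskip
\emph{Type} (II), \emph{with a torsion label.} Here $\cP$ is an isomorphism
between one-dimensional spaces, so its source and target belong to the same
summand, say $U'$. By \eqref{hom}, $U'$ then carries all the torsion of $H_*(X)$,
as well as $H_0(X)$ and $H_4(X)$. If both labels are torsion, we are done.
Otherwise $X$ is 2-locally $B(\theta)$ or $\Sigma A(\kappa)$, according to which
label is free, and so is 2-locally indecomposable. As $U'$ is 2-locally
nontrivial, $H_*(U)$ is finite. It is also torsion free, hence zero.

\smallskip
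\emph{Type} (III). Since $3\mid v$ and $m\nmid v$, we have $v\notin m\Z_{(2)}$. So
the idempotent argument works 2-locally, and we may assume that $H_*(U)$ is
finite. It remains to show that the torsion of $H_*(X)$ belongs to $U'$. Let
$\rho$ be the projection
\[
H_0(X;\Z/3)\longrightarrow(H_0(X)/\tors)\otimes\Z/3,
\]
and let $x\in H_4(X;\Z/3)$ be the reduction of a generator of
$H_4(X)=H_4(U')\cong\Z$. By Lemma \ref{P}, $\rho\cP x=0$, because $3\mid v$.

If the row $3^s$ is present, then $\cP x\neq0$. So $\rho$ is not injective on
$H_0(U';\Z/3)$, and $H_0(U')$ has torsion. It therefore contains the $\Z/3^s$.

If the column $3^r$ is present, then $\rho\cP\neq0$. But $\rho\cP$ vanishes on
$x$, and it vanishes on $H_4(U;\Z/3)$ because $H_0(U)$ is finite. So
$H_4(U';\Z/3)$ is not spanned by $x$, and $H_3(U')$ has torsion. It therefore
contains the $\Z/3^r$. Thus $U$ is acyclic.
\end{proof}

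\begin{proposition}\label{distinct}
No two complexes listed in Theorem \ref{main} are equivalent.
\end{proposition}

\begin{proof}
The complexes of type (I) have pairwise different homology. They have $\cP=0$,
while $\cP\neq0$ or $H_0\cong H_4\cong\Z$ for types (II) and (III). The latter
condition also fails for type (I).

Let $X=C(V)$ have type (II) or (III). We first recover its labels from
\eqref{hom}. The torsion labels are given by the torsion of $H_0(X)$ and $H_3(X)$.
There is a free row exactly when $H_0(X)$ is infinite, and a free column exactly
when $H_4(X)\neq0$. The label of a free row is $\eta^2$ exactly when $H_3(X)$ is
infinite. It is $\eta$ exactly when $\pi_0(X)\eta=0$; indeed $f_V$ factors through
$\bigvee S^3$, so $\pi_1(\bigvee B(\theta_a))$ injects into $\pi_1(X)$. The label of
a free column is then determined by the ranks of $H_1(X)$ and $H_2(X)$.

It remains to recover $v$ when $\theta$ and $\kappa$ are free. An equivalence
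between the complexes with parameters $v$ and $v'$ has degree $\pm1$ on
$H_0/\tors$ and on $H_4$. For type (II), Lemma \ref{degree}(1) gives
$v\equiv\pm v'\pmod m$. For type (III), the lemma and \eqref{zig} give this
congruence modulo the 2-part of $m$. It also holds modulo 3, since 3 divides $v$
and $v'$. In both cases $1\leq v,v'\leq m/2$ forces $v=v'$.
\end{proof}

Propositions \ref{reduce} and \ref{normal} show that every indecomposable object
of $\F$ is on the list. Together with Propositions \ref{indec} and \ref{distinct},
this proves Theorem \ref{main}.

\section{Concluding remarks}

The torsion free members of the list are the ten torsion free complexes of type
(I) and the $12+3+7\cdot6=57$ complexes of type (II) with free labels. This is the
classification of Baues and Drozd \cite{BD}.

For free labels, our $X(\theta,v,\kappa)$ and its three variants of type (III) are
the complexes written $X(\theta v\kappa)$ in \cite[Theorem 6.3]{PZ}, with the same
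indices $r,s$ and with zero labels omitted. Lemma \ref{push} translates between
the two descriptions. Here we read three misprinted matrices of \cite{PZ}
according to their names: the last two in (II)(3) need the row $S^{n+1}$, and the
third in (II)(5) needs the entry $v_1$. The complexes $X(\eta_2)_s$,
$X(\eta\eta)_{1s}$ and $X(\eta\eta)_0^r$ of \cite{PZ} are our $X(3^s,1,\eta)$,
$X(3^s,1,\eta^2)$ and $X(\eta^2,1,3^r)$. All other complexes in that list have
type (I). The families to be added are
\begin{gather*}
X(0,1,3^r),\qquad X(\eta,1,3^r),\qquad X(3^s,1,0),\qquad X(3^s,1,3^r),\\
X(0,12,0)^r,\qquad X(0,12,0)_s,\qquad X(0,12,0)_s^r .
\end{gather*}
The first four occur in the intermediate List(3) of \cite{PZ}, but not in its
final list. Those among them without the label $\eta$ also appear, 3-locally, in
\cite[Theorem 3.1]{DK}.

Finally, the proof of Proposition \ref{normal} is an algorithm for decomposing
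$C(V)$. As is well known (see \cite[Section 1]{D1}), such decompositions need not
be unique. For example, applied to the diagonal matrix with entries 3 and 8 and
all labels zero, the algorithm gives
\[
X(0,3,0)\vee X(0,8,0)\simeq X(0,11,0)\vee S^0\vee S^4 .
\]

\end{document}
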